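\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rz}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\Dm}{|\nabla|^{\mu}}
\newcommand{\supp}{\operatorname{supp}}

\title{Sharp $\varepsilon$-regularity for non-local antisymmetric systems\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider systems $\Dm w=\sum_l A^l\Rz_l[w]$ in domains of $\R^m$, where the matrices $A^l$ are antisymmetric. For every order $0<\mu\le m/2$ we show that each $L^2$-solution is locally in $L^p$ as soon as the scale-invariant $L^2$-Morrey norm of $A$ is at most $c/p$. This closes the gap $1<\mu<m/2$ in a theorem of Schikorra. It also removes the Morrey hypothesis on the solution from that theorem and from those of Rivi\`ere--Struwe and Sharp.

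For $\mu<m/2$ the rate $1/p$ is optimal. The result extends to $L^q$-Morrey potentials and $L^{q'}$-solutions precisely when $q\le 2$. The proof uses neither a Coulomb gauge nor Hardy spaces.
\end{abstract}

\tableofcontents

\section{Introduction}
Rivi\`ere \cite{Riv07} discovered that an algebraic condition rules out singularities of the system
\begin{equation}\label{eq:riv}
 -\Delta u^i=\sum_{k=1}^N\Omega_{ik}\cdot\nabla u^k\quad\text{in } D\subset\R^m,\quad 1\le i\le N.
\end{equation}
If $m=2$, $\Omega\in L^2$ and $\Omega_{ik}=-\Omega_{ki}$, then every solution $u\in W^{1,2}$ is continuous. Sharp and Topping \cite{ST13} showed that $\nabla u\in L^p_{loc}$ for all $p<\infty$. For $m\ge3$, Rivi\`ere and Struwe \cite{RS08} proved H\"older continuity when both $\Omega$ and $\nabla u$ lie in the scale-invariant $L^2$-Morrey space, under a smallness condition. In that setting Sharp \cite{Sha14} obtained $\nabla u\in L^p_{loc}$ if $\Omega$ is small in terms of $p$. Da Lio and Rivi\`ere \cite{DR11} found the same effect of antisymmetry in the non-local equations for half-harmonic maps.

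Schikorra \cite{Sch15} placed these results in one framework. Write $\Dm=(-\Delta)^{\mu/2}$. We call $w:\R^m\to\R^N$ a solution of
\begin{equation}\label{eq:pde}
 \Dm w=\Omega[w]+f\quad\text{in the open set } D
\end{equation}
if $\int w\cdot\Dm\varphi=\int(\Omega[w]+f)\cdot\varphi$ for all $\varphi\in C_0^\infty(D,\R^N)$. Unless $f$ is mentioned, it is zero. In \cite{Sch15} the potential is
\begin{equation}\label{eq:OmR}
 \Omega[w]=\sum_{l=0}^mA^l\,\Rz_l[w],\qquad (A^l)^T=-A^l,
\end{equation}
where $\Rz_0$ is the identity and $\Rz_l=\partial_l|\nabla|^{-1}$ are the Riesz transforms. For $\mu=1$ and $w=|\nabla|u$ this contains \eqref{eq:riv}. The main theorem of \cite{Sch15} provides, for each $p<\infty$, a number $\theta>0$ such that a solution $w\in L^2(\R^m)$ belongs to $L^p_{loc}(D)$ under three hypotheses:
\begin{itemize}
\item[(a)] $\mu\le\min\{1,\frac m2\}$ or $\mu=\frac m2$;
\item[(b)] $\sup_{B_\rho\subset D}\rho^{\mu-\frac m2}\|w\|_{2,B_\rho}<\infty$;
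\item[(c)] $\rho^{\mu-\frac m2}\|A\|_{2,B_\rho}\le\theta$ for all balls centred in $D$.
\end{itemize}
It is suggested there that for $1<\mu<m/2$ one may need a further relation between the growth of $\Omega$ and the solution.

We show that no such relation is needed, that (b) is superfluous, and that $\theta$ may be taken proportional to $1/p$.

\begin{theorem}\label{th:main}
Let $0<\mu\le\frac m2$. There is $c=c(m,\mu,N)>0$ with the following property. Let $p\in[2,\infty)$, and let $\Omega$ be of the form \eqref{eq:OmR} with
\begin{equation}\label{eq:small}
 \sup_{B_\rho\subset D}\rho^{\mu-\frac m2}\|A\|_{2,B_\rho}\le\frac cp .
\end{equation}
Then every solution $w\in L^2(\R^m,\R^N)$ of \eqref{eq:pde} belongs to $L^p_{loc}(D)$, and
\[
 \|w\|_{p,B_\rho}\le C_p\,\rho^{\frac mp-\frac m2}\|w\|_{2,\R^m}\quad\text{whenever } B_{8\rho}\subset D .
\]
\end{theorem}

To our knowledge this is new even for \eqref{eq:riv} with $m\ge3$. Suppose that $\sup_{B_\rho\subset D}\rho^{1-m/2}\|\Omega\|_{2,B_\rho}\le\theta$, with $\theta$ small. Applying the theorem to $w=|\nabla|(\eta u)$, on the set where a cutoff function $\eta$ equals one, we find that \emph{every} solution $u\in W^{1,2}(D)$ lies in $W^{1,c/\theta}_{loc}\subset C^{0,1-m\theta/c}_{loc}$. No Morrey condition on $\nabla u$ is required.

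Theorem~\ref{th:main} is a special case of a result for more general operators and exponents. We call a linear operator $T$ on real-valued functions \emph{quasi-local} if it is bounded on $L^t(\R^m)$ for every $t\in(1,\infty)$ and
\begin{equation}\label{eq:ql}
 \big|\eta T[g]-T[\eta g]\big|(x)\le C_T\int\frac{|\eta(x)-\eta(y)|}{|x-y|^m}\,|g(y)|\,dy\quad\text{a.e.}
\end{equation}
for all $\eta\in C_0^\infty(\R^m)$ and $g\in L^t$. Examples are the identity, the Riesz transforms and their compositions. More generally, a principal value integral that is bounded on these spaces is quasi-local if its kernel is $O(|x-y|^{-m})$; the kernel need not be smooth. We fix quasi-local operators $T_0,\dots,T_L$, let them act on each component, and put
\begin{equation}\label{eq:OmT}
 \Omega[w]=\sum_{l=0}^LA^l\,T_l[w],\qquad (A^l)^T=-A^l .
\end{equation}
For $1<q\le m/\mu$ we measure $A$ by means of the Lorentz space $L^{q,r}$:
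\[
 [A]_{q,r;D}:=\sup_{B_\rho\subset D}\rho^{\mu-\frac mq}\|A\|_{(q,r),B_\rho}.
\]
We call the pair $(q,r)$ \emph{admissible} if
\[
 1<r\le2,\qquad\text{and either}\quad r=q\quad\text{or}\quad q=\tfrac m\mu .
\]
The first alternative is the scale of Morrey spaces, and the second is the scale of critical Lorentz spaces.

\begin{theorem}\label{th:general}
Let $0<\mu<m$ and let $(q,r)$ be admissible. For every $p\in(q',\infty)$ there are $\theta_p,C_p>0$ with the following property. Let $\Omega$ be of the form \eqref{eq:OmT} with $[A]_{q,r;D}\le\theta_p$, let $f\in L^1_{loc}(D)$, and let $w\in L^{q',r'}(\R^m,\R^N)$ solve \eqref{eq:pde}. Then, whenever $B_{8\rho}\subset D$,
\[
 \|w\|_{p,B_\rho}\le C_p\Big(\rho^{\frac mp-\frac m{q'}}\|w\|_{(q',r')}+\big\|I_\mu(\chi_{B_{4\rho}}|f|)\big\|_{p,B_{2\rho}}\Big).
\]
If the $T_l$ commute with translations, one can take $\theta_p=c/p$ for all $p\ge2q'$, with $c>0$ independent of $p$.
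\end{theorem}

For $\mu=1$ and $q=m$ this recovers the recent regularity theorem of Bayer \cite{Bay26} for \eqref{eq:riv} with $\Omega\in L^{m,r}$, in the range $1<r\le2$. See also Guo and Xiang \cite{GX24} for $r=2$.

Neither the rate $1/p$ nor the bound $r\le2$ can be improved.

\begin{theorem}\label{th:sharp}
Let $0<\mu<m$ and $1<q\le m/\mu$. Consider potentials $\Omega=A^0+A^1\Rz_1$ with $A^0,A^1$ antisymmetric.
\begin{itemize}
\item[(i)] Let $q\mu<m$ and $N\ge2$. There is $C$ such that for every large $p$ there are a ball $D$, a potential with $[A]_{q,q;D}\le C/p$, and a solution $w\in L^{q'}(\R^m)$ of \eqref{eq:pde} which is not in $L^p_{loc}(D)$.
\item[(ii)] For some $N$ there are a potential and a solution $w$ in $B_{1/8}(0)$ such that, for every $r\in(2,\infty)$,
\[
 w\in L^{q',r'}(\R^m)\quad\text{and}\quad\lim_{R\to0}\,[A]_{q,r;B_R(0)}=0,
\]
but $w\notin L^p(B_R(0))$ for all $p>q'$ and all $R>0$.
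\end{itemize}
\end{theorem}

So in the Morrey scale, Theorem~\ref{th:general} holds for all $N$ if and only if $q\le2$. Also, Theorem~\ref{th:main} fails if $L^2$ in \eqref{eq:small} is replaced by any $L^{2,r}$ with $r>2$. For \eqref{eq:riv} with $q=m$, the optimality of $r=2$ is due to Bayer \cite{Bay26}. Related counterexamples for $m$-Laplace systems were given by Martino and Schikorra \cite{MS26} and by Schlagenhauf \cite{Schl26}. We do not treat the mixed cases $q\mu<m$, $r\le2$, $r\ne q$.

We now describe the proof. For $p>q'$, an inequality of Fefferman--Phong type shows that $v\mapsto I_\mu(Av)$ has norm $\lesssim p\,[A]_{q,r;\R^m}$ on $L^p$. A localized version of \eqref{eq:pde} therefore has an $L^p$-solution, given by a Neumann series, whether or not $A$ is antisymmetric. The difficulty is to identify it with the given solution, which lies only in the endpoint space. Let $K$ be the Riesz kernel of order $\mu$, smoothly cut off outside the unit ball as in Appendix~\ref{s:kernel}.

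\begin{theorem}\label{th:unique}
Let $(q,r)$ be admissible. There is $\theta_0>0$ with the following property. If $\Omega$ is of the form \eqref{eq:OmT}, $A=0$ outside $B_1$, and $[A]_{q,r;\R^m}\le\theta_0$, then the only solution $z\in L^{q',r'}(\R^m,\R^N)$ of $z=K*\Omega[z]$ is $z=0$.
\end{theorem}

We prove this by solving the adjoint equation. For \eqref{eq:riv}, the adjoint equation is the one satisfied by Rivi\`ere's $GL(N)$-gauge \cite{Riv07}. Its solutions are bounded in the plane by Wente's inequality, but that inequality fails in Morrey spaces \cite{Kel10}. Our observation is that a bound on an adjoint solution $\phi$ is not needed: an estimate for $|A||\phi|$ in $L^{q,r}$ suffices.

For $r=q$ this is a trace inequality for the measure $|A|^q\,dx$ at the borderline exponent. General Riesz potentials of $L^q$-functions do not satisfy it; see \cite{AH96} and, for a substitute on $L^{q,1}$, \cite{KK18}. Antisymmetry, however, gives $\phi\cdot(A^l)^T\phi=0$. This allows us to replace the sum over scales in the Riesz potential by an $\ell^r$-sum, that is, by the Wolff-type potential
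\begin{equation}\label{eq:W}
 \W[U](x):=\Bigg(\sum_{k=0}^\infty2^{-k\mu r}\Big(\fint_{B_{2^{2-k}}(x)}|U|^s\Big)^{r/s}\Bigg)^{1/r}.
\end{equation}

\begin{theorem}\label{th:pointwise}
Let $(q,r)$ be admissible. There are $s\in(1,q)$ and $C>0$ with the following property. Let $\psi:\R^m\to\R^N$ be bounded and Lipschitz, let $G^0,\dots,G^L\in L^\infty(\R^m,\R^N)$ vanish outside $B_1$, and put
\[
 H=\sum_lT_l^*[G^l],\qquad\phi=\psi+K*H.
\]
If $\phi\cdot G^l=0$ almost everywhere for each $l$, then
\[
 |\phi|\le C\big(\|\psi\|_{W^{1,\infty}}+\W[\,|G|+|H|\,]\big)\quad\text{in }B_1 .
\]
\end{theorem}

For $\W$ the borderline trace inequality does hold, by Carleson's embedding argument (Appendix~\ref{s:carleson}). The proof of Theorem~\ref{th:pointwise} treats the partial sums of $K*H$ like a martingale and uses the telescoping argument familiar from the von Bahr--Esseen inequality \cite{vBE65}. Antisymmetry is exploited one scale at a time also in Tao's approximate gauge for wave maps \cite{Tao01}. Pointwise potential estimates of a different kind, for commutators, are used in \cite{Sch15}.

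\paragraph*{Notation.}
We write $I_\mu=|\nabla|^{-\mu}$, $t'=t/(t-1)$ and $|A|=\sum_l|A^l|$, and similarly $|G|$. The Lorentz quasi-norm is $\|g\|_{(q,r)}=(\int_0^\infty(\tau^{1/q}g^*(\tau))^r\,d\tau/\tau)^{1/r}$, where $g^*$ is the decreasing rearrangement. We abbreviate $[A]=[A]_{q,r;\R^m}$. Balls with a numerical radius, such as $B_1$, are centred at the origin. The maximal functions are
\[
 M_\beta g(x)=\sup_{\rho>0}\rho^\beta\fint_{B_\rho(x)}|g|,\qquad M=M_0 .
\]
We use the bound $\|Mg\|_t\le C_m\,t'\|g\|_t$, Marcinkiewicz interpolation, and the inequalities of H\"older and Young in Lorentz spaces; see \cite{Gra14}. Implicit constants may depend on $m,\mu,N,L,q,r$, on the $C_{T_l}$ and on the $L^t$-norms of the $T_l$. They never depend on $A$ or $w$.

\section{Uniqueness at the endpoint: Proof of Theorem \ref{th:unique}}
Let $A$ be as in Theorem~\ref{th:unique}, and put $A_n^l=\chi_{\{|A|\le n\}}A^l$. We solve the adjoint equation for the bounded potential $A_n$, but estimate its solution against the full potential $A$.

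\begin{lemma}\label{la:adjoint}
If $\theta_0$ is small enough, then for every $n$ and every $\psi\in C_0^\infty(\R^m,\R^N)$ there is a bounded continuous $\phi$ with
\begin{equation}\label{eq:adjoint}
 \phi=\psi+K*H,\qquad H=\sum_lT_l^*\big[(A_n^l)^T\phi\big],
\end{equation}
and
\begin{equation}\label{eq:apriori}
 \big\||A||\phi|\big\|_{(q,r)}\le\|\psi\|_{W^{1,\infty}} .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\phi$ is a bounded continuous solution of \eqref{eq:adjoint}. Then $X:=\||A||\phi|\|_{(q,r)}$ is finite. The functions $G^l=(A_n^l)^T\phi$ are bounded and vanish outside $B_1$. By antisymmetry, $\phi\cdot G^l=0$. Since $T_l^*$ is bounded on $L^{q,r}$, we have $\||G|+|H|\|_{(q,r)}\lesssim X$. Theorem~\ref{th:pointwise} and Lemma~\ref{la:trace} give
\[
 X\lesssim\|A\|_{(q,r)}\|\psi\|_{W^{1,\infty}}+\big\||A|\,\W[\,|G|+|H|\,]\big\|_{(q,r)}
 \lesssim\theta_0\big(\|\psi\|_{W^{1,\infty}}+X\big).
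\]
The constant does not depend on $n$. For small $\theta_0$ we obtain \eqref{eq:apriori}.

For existence, fix $t\in(m/\mu,\infty)$, so that $K\in L^{t'}$. The map $\phi\mapsto H$ is bounded from $C(\overline{B_1},\R^N)$ to $L^t(\R^m)$. Convolution with $K$ takes bounded subsets of $L^t$ to bounded equicontinuous families. Hence $\phi\mapsto K*H$ is compact on $C(\overline{B_1},\R^N)$. A solution of \eqref{eq:adjoint} on $\overline{B_1}$ extends to $\R^m$ by the same formula. If $\psi=0$, then \eqref{eq:apriori} gives $|A||\phi|=0$, so $H=0$ and $\phi=0$. The Fredholm alternative now yields a solution for every $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
Let $g\in C_0^\infty(\R^m,\R^N)$. Apply Lemma~\ref{la:adjoint} with $\psi=K*g$, and denote the resulting functions by $\phi_n,H_n$. Thus $\phi_n=K*(g+H_n)$. We have $\Omega[z]\in L^1$, the function $K*|g+H_n|$ is bounded, and $K$ is even and non-negative. By Fubini's theorem,
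\[
 \int z\cdot(g+H_n)=\int\Omega[z]\cdot\phi_n=\sum_l\int A^lT_l[z]\cdot\phi_n .
\]
On the other hand, $\int z\cdot H_n=\sum_l\int A^l_nT_l[z]\cdot\phi_n$. Subtracting and using \eqref{eq:apriori},
\[
 \Big|\int z\cdot g\Big|=\Big|\sum_l\int_{\{|A|>n\}}A^lT_l[z]\cdot\phi_n\Big|
 \lesssim\|\psi\|_{W^{1,\infty}}\sum_l\big\|\chi_{\{|A|>n\}}T_l[z]\big\|_{(q',r')} .
\]
The right-hand side tends to zero as $n\to\infty$, because $T_l[z]\in L^{q',r'}$, $r'<\infty$ and $|\{|A|>n\}|\to0$. Since $g$ was arbitrary, $z=0$.
\end{proof}

\section{Higher integrability: Proof of Theorems \ref{th:main} and \ref{th:general}}
Theorem~\ref{th:main} is the case $q=r=2$, $f=0$ of Theorem~\ref{th:general}. For $p<4$ one halves $c$ and uses the exponent $4$ together with H\"older's inequality. It remains to prove Theorem~\ref{th:general}.

\subsection*{Localization}
Conjugating $T_l$ by translations and dilations changes neither $C_{T_l}$ nor its $L^t$-norms. So we may assume that $B_4\subset D$, and we have to estimate $w$ on $B_{1/2}$. Let $\theta:=[A]_{q,r;D}\le1$, and replace $A$ by $\chi_{B_2}A$. A ball of radius at most $1$ which meets $B_2$ lies in $B_4$, and $\mu-m/q\le0$. Hence $[A]\lesssim\theta$. Put
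\[
 F=\Omega[w],\qquad\Xi=\|w\|_{(q',r')}+\|I_\mu(\chi_{B_2}|f|)\|_{p,B_1}.
\]
We may assume $\Xi<\infty$. By H\"older's inequality, $\|F\|_1\lesssim\Xi$. Test \eqref{eq:pde} with $K*\varphi\in C_0^\infty(B_2)$, where $\varphi\in C_0^\infty(B_1)$. Lemma~\ref{la:param} gives
\begin{equation}\label{eq:rep}
 w=K*F+h_0\ \text{ in }B_1,\qquad h_0=K*(\chi_{B_2}f)+\Gamma*w,\qquad\|h_0\|_{p,B_1}\lesssim\Xi .
\end{equation}

Define exponents $q'=p_0<p_1<\dots<p_m=p$ by
\[
 \frac1{p_i}=\frac1{q'}-\frac{i\gamma}m,\qquad\gamma:=\frac1{q'}-\frac1p\in(0,1).
\]
Let $X_0=L^{q',r'}$ and $X_i=L^{p_i}$ for $i\ge1$. We show by induction on $i$ that
\begin{equation}\label{eq:ind}
 \|\chi_{B_\rho(0)}w\|_{X_i}\lesssim\Xi\quad\text{for every }\rho<1 .
\end{equation}
In estimates by $\Xi$ the constants may depend on $p$ and on the radii. The case $i=0$ is trivial, and the case $i=m$ proves the theorem.

Assume \eqref{eq:ind} for some $i<m$. Fix $\rho<\rho'<1$ and $\eta\in C_0^\infty(B_{\rho'}(0))$ with $\eta=1$ on $B_\rho(0)$. Put $v=\eta w$ and $\tilde A=\chi_{B_1}A$. By \eqref{eq:rep},
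\begin{equation}\label{eq:v}
 v=K*\sum_l\tilde A^l\big(T_l[v]+b_l\big)+h\quad\text{in }\R^m,
\end{equation}
where
\[
 b_l=\chi_{B_1}\big(\eta T_l[w]-T_l[\eta w]\big),\qquad h=h_1+\eta h_0,\qquad h_1=\eta\,(K*F)-K*(\eta F).
\]
All these functions vanish outside $B_2$.

\subsection*{The commutator terms}
We claim that
\begin{equation}\label{eq:err}
 \|h\|_{p_{i+1}}+\sum_l\|b_l\|_{p_{i+1}}\lesssim\Xi .
\end{equation}
Let $Y=\chi_{B_{\rho'}(0)}(|w|+\sum_l|T_l[w]|)$. Split $w$ at a radius between $\rho'$ and $1$, and use \eqref{eq:ind} for the inner part and \eqref{eq:off} for the outer part. This shows $\|Y\|_{X_i}\lesssim\Xi$.

We estimate $b_l$ by \eqref{eq:ql}, and $h_1$ by
\[
 |h_1(x)|\le\int K(x-y)\,|\eta(x)-\eta(y)|\,|F(y)|\,dy .
\]
In both integrals, points $y\notin B_{\rho'}(0)$ contribute only if $x\in\supp\eta$. Then $|x-y|$ is bounded from below, and their contribution is $\lesssim\Xi$. For the other $y$ we use $|\eta(x)-\eta(y)|\lesssim|x-y|$. We obtain
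\[
 |h_1|+\sum_l|b_l|\lesssim\Xi\,\chi_{B_1}+\sum_{k\ge-1}2^{-k}Y_k,\qquad
 Y_k(x)=\fint_{B_{2^{-k}}(x)}\big(1+2^{-k\mu}|A|\big)Y .
\]
Since $\gamma<1$, \eqref{eq:err} follows from
\begin{equation}\label{eq:Yk}
 \|Y_k\|_{p_{i+1}}\lesssim2^{km(1/p_i-1/p_{i+1})}\|Y\|_{X_i}=2^{k\gamma}\|Y\|_{X_i}.
\end{equation}
To prove \eqref{eq:Yk}, suppose first that $i\ge1$ or $r=q$. Then $(\fint_{B_\tau}|A|^{p_i'})^{1/p_i'}\lesssim\tau^{-\mu}$ for all balls $B_\tau$. Hence $Y_k(x)^{p_i}\lesssim\fint_{B_{2^{-k}}(x)}Y^{p_i}$, and Young's inequality gives \eqref{eq:Yk}. In the remaining case $i=0$ and $q=m/\mu$. We apply the weak Young inequality to $Y\in L^{q',\infty}$ and the ordinary one to $|A|Y\in L^1$. Both give the factor $2^{km(1/q'-1/p_1)}$, because $m-\mu=m/q'$.

\subsection*{The Neumann series}
For $V=(V_0,\dots,V_L)\in L^{p_{i+1}}$ define
\[
 \mathcal S[V]_l=T_l\Big[K*\sum_j\tilde A^jV_j\Big].
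\]
By Lemma~\ref{la:FP}, $\mathcal S$ has norm at most $\frac12$ on $L^{p_{i+1}}$ if $\theta$ is small in terms of $p$.

If the $T_l$ commute with translations, Lemma~\ref{la:TK} gives $|\mathcal S[V]|\lesssim I_\mu(|A||V|)$. So by Lemma~\ref{la:FP} the norm of $\mathcal S$ is at most $Cp\theta$. For $p\ge2q'$ this $C$ is independent of $p$, because $1/p_{i+1}\le1/p_1\le(1-\frac1{2m})/q'$. In this case $\theta\le c/p$ suffices.

Let $V\in L^{p_{i+1}}$ solve $V_l=\mathcal S[V]_l+T_l[h]+b_l$ for all $l$, and put $\tilde v=K*\sum_l\tilde A^lV_l+h$. By \eqref{eq:err} and Lemma~\ref{la:FP}, $\|\tilde v\|_{p_{i+1}}\lesssim\Xi$. Moreover $V_l=T_l[\tilde v]+b_l$, so $\tilde v$ also solves \eqref{eq:v}. It vanishes outside $B_2$, and therefore lies in $L^{q',r'}$. Hence $z=v-\tilde v\in L^{q',r'}$ satisfies
\[
 z=K*\sum_l\tilde A^lT_l[z].
\]
After decreasing $\theta_p$, respectively $c$, we have $[\tilde A]\le\theta_0$. Theorem~\ref{th:unique} gives $v=\tilde v$. This proves \eqref{eq:ind} for $i+1$. \qed

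\section{Potentials with an orthogonality constraint: Proof of Theorem \ref{th:pointwise}}
We first choose exponents $1<s<q<t<\infty$ and $1<b<\infty$ with
\begin{equation}\label{eq:exp}
 \frac1s-\frac1t<\frac\mu m,\qquad\frac1b+\frac1s+\frac{r-1}t=1 .
\end{equation}
If $r=q$, take $t$ slightly larger than $q$. If $q=m/\mu$, take $t$ large. In both cases $\frac1q-\frac1t<\frac\mu m$ and $\frac1q+\frac{r-1}t<1$. These inequalities persist when $q$ is replaced by a slightly smaller $s$, and this determines $b$.

Write $K=\sum_{k\ge0}K_k$ as in Appendix~\ref{s:kernel}. Since $H\in L^a$ for every $a\in(1,\infty)$, the series $\sum_kK_k*H$ converges uniformly by \eqref{eq:Kk}. Fix $x\in B_1$, and put
\[
 B^k=B_{2^{1-k}}(x),\qquad d_k=K_k*H(x),\qquad a_k=\psi(x)+\sum_{0\le j<k}d_j .
\]
Then $B_1\subset B^0$ and $a_k\to\phi(x)$. For $k\ge0$ define
\[
 e_k=2^{-k\mu}\Big(\fint_{B^{k-1}}(|G|+|H|)^s\Big)^{1/s},\qquad
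 \bar e_k=2^{-k}\|\psi\|_{W^{1,\infty}}+\sum_{j=0}^k2^{j-k}e_j .
\]
By \eqref{eq:Kk} and Young's inequality for sequences,
\begin{equation}\label{eq:ek}
 |d_k|\lesssim e_k\le\bar e_k,\qquad\sum_k\bar e_k^{\,r}\lesssim\|\psi\|_{W^{1,\infty}}^r+\W[\,|G|+|H|\,](x)^r .
\end{equation}

\subsection*{The oscillation of $\phi$}
For $y\in B^k$ write
\[
 \phi(y)-a_k=\psi(y)-\psi(x)+\sum_{0\le j<k}\big(K_j*H(y)-K_j*H(x)\big)+\sum_{j\ge k}K_j*(\chi_{B^{k-1}}H)(y).
\]
We have $|\psi(y)-\psi(x)|\lesssim2^{-k}\|\psi\|_{W^{1,\infty}}$. For $j<k$, the function $K_j(y-\cdot)-K_j(x-\cdot)$ is supported in $B^j$ and is $O(2^{j-k}2^{j(m-\mu)})$. So the $j$-th term of the first sum is $O(2^{j-k}e_j)$.

For the second sum let $\delta=\mu-m(\frac1s-\frac1t)$, which is positive by \eqref{eq:exp}. By Young's inequality, convolution with $K_j$ has norm $\lesssim2^{-j\delta}$ from $L^s$ to $L^t$. The second sum therefore has $L^t$-norm $\lesssim2^{-k\delta}\|H\|_{s,B^{k-1}}\lesssim|B^k|^{1/t}e_k$. Altogether,
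\[
 \Big(\fint_{B^k}|\phi-a_k|^t\Big)^{1/t}\lesssim\bar e_k .
\]
Since $|a_k-a_j|\le\sum_{i=j}^{k-1}|d_i|$, it follows that
\begin{equation}\label{eq:osc}
 \Big(\fint_{B^j}|\phi-a_k|^t\Big)^{1/t}\lesssim\sum_{i=j}^k\bar e_i\quad\text{for }0\le j\le k .
\end{equation}

\subsection*{The cancellation}
For $a\in\R^N$ let $\J(a)=|a|^{r-2}a$, with $\J(0)=0$. Since $1<r\le2$,
\begin{equation}\label{eq:J}
 |\J(a)-\J(\tilde a)|\lesssim|a-\tilde a|^{r-1}.
\end{equation}
Indeed, this is clear if $|a-\tilde a|\ge|a|/2$, and otherwise it follows from the mean value theorem. The gradient of $|a|^r$ is $r\J(a)$, so \eqref{eq:J} implies
\begin{equation}\label{eq:step}
 |a_{k+1}|^r\le|a_k|^r+r\,\J(a_k)\cdot d_k+C|d_k|^r .
\end{equation}

We estimate the middle term. With the scalar functions $\Theta_{k,l}=T_l[K_k(x-\cdot)]$ we have $d_k=\sum_l\int\Theta_{k,l}\,G^l$. The hypothesis gives $\J(\phi)\cdot G^l=0$. Therefore
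\begin{equation}\label{eq:cancel}
 |\J(a_k)\cdot d_k|=\Big|\sum_l\int\Theta_{k,l}\,\big(\J(a_k)-\J(\phi)\big)\cdot G^l\Big|
 \lesssim\sum_l\int_{B^0}|\Theta_{k,l}|\,|G|\,|\phi-a_k|^{r-1}.
\end{equation}
Split $B^0$ into $R_k=B^k$ and the annuli $R_j=B^j\setminus B^{j+1}$, $0\le j<k$. Then
\[
 \Big(\frac1{|B^j|}\int_{R_j}|\Theta_{k,l}|^b\Big)^{1/b}\lesssim2^{jm-k\mu}\quad\text{for }0\le j\le k .
\]
For $j=k$ this is the $L^b$-boundedness of $T_l$. For $j<k$ it follows from \eqref{eq:off}, since $\|K_k\|_1\lesssim2^{-k\mu}$ and $R_j$ has distance at least $2^{-j-1}$ from the support of $K_k(x-\cdot)$.

On each $R_j$ we apply H\"older's inequality with the exponents in \eqref{eq:exp}. From \eqref{eq:cancel} and \eqref{eq:osc} we get
\[
 |\J(a_k)\cdot d_k|\lesssim\sum_{j=0}^k2^{(j-k)\mu}\,e_j\Big(\sum_{i=j}^k\bar e_i\Big)^{r-1}
 \le\sum_{j=0}^k2^{(j-k)\mu}\Big(\sum_{i=j}^k\bar e_i\Big)^{r}.
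\]

\subsection*{Summation over the scales}
With $n=k-j$ we have $(\sum_{i=j}^k\bar e_i)^r\le(n+1)^{r-1}\sum_{i=j}^k\bar e_i^{\,r}$. Hence
\[
 \sum_k|\J(a_k)\cdot d_k|\lesssim\sum_{n\ge0}2^{-n\mu}(n+1)^r\sum_i\bar e_i^{\,r}\lesssim\sum_i\bar e_i^{\,r}.
\]
Summing \eqref{eq:step} over $k$ gives $|\phi(x)|^r\le|\psi(x)|^r+C\sum_i\bar e_i^{\,r}$. The theorem follows from \eqref{eq:ek}. \qed

\section{Singular solutions: Proof of Theorem \ref{th:sharp}}
In both examples we first choose $w$. We then solve the equation $\Dm w=A^0w+A^1\Rz_1[w]$ pointwise for the antisymmetric matrices $A^0$ and $A^1$.

\subsection{The rate \texorpdfstring{$1/p$}{1/p}: Proof of Theorem \ref{th:sharp} (i)}
It suffices to treat $N=2$. Let $\varphi$ be real and radial with $\hat\varphi\in C_0^\infty(\R^m\setminus\{0\})$ and $\varphi(0)=1$. Put $\Psi=(\varphi,-m\Rz_1[\varphi])$. Then $\Psi$, $\Rz_1[\Psi]$ and $\Dm\Psi$ are Schwartz functions. By symmetry, $\Psi(0)=(1,0)$ and $\Rz_1[\Psi](0)=(0,1)$. For $\varepsilon=m/p$ small, define
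\[
 w(x)=\varepsilon\int_0^1\tau^{-\varepsilon}\,\Psi(x/\tau)\,\frac{d\tau}\tau .
\]
The integral converges in $L^{q'}$ if $\varepsilon<m/q'$. If also $\varepsilon<m-\mu$, then $\Dm w$ is the $L^1$-function
\[
 F(x)=\varepsilon\int_0^1\tau^{-\varepsilon-\mu}\,(\Dm\Psi)(x/\tau)\,\frac{d\tau}\tau,\qquad\text{and}\qquad|F(x)|\lesssim\varepsilon|x|^{-\varepsilon-\mu}.
\]
Here and below the constants do not depend on $\varepsilon$.

Any Schwartz function $\Phi$ satisfies $|\Phi(x/\tau)-\Phi(0)\chi_{\{\tau>|x|\}}|\lesssim\min\{\tau/|x|,|x|/\tau\}$. So for $0<|x|<1$,
\[
 \varepsilon\int_0^1\tau^{-\varepsilon}\,\Phi(x/\tau)\,\frac{d\tau}\tau=(|x|^{-\varepsilon}-1)\,\Phi(0)+O(\varepsilon|x|^{-\varepsilon}).
\]
On the ball $D=\{|x|<2^{-1/\varepsilon}\}$ we have $|x|^{-\varepsilon}-1\ge\frac12|x|^{-\varepsilon}$, and therefore
\[
 w=(|x|^{-\varepsilon}-1)\big((1,0)+O(\varepsilon)\big),\qquad
 \Rz_1[w]=(|x|^{-\varepsilon}-1)\big((0,1)+O(\varepsilon)\big).
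\]
Let $J$ be the rotation by $\pi/2$, an antisymmetric matrix. For small $\varepsilon$ the vectors $Jw$ and $J\Rz_1[w]$ are nearly orthogonal, with lengths comparable to $|x|^{-\varepsilon}$. Thus $F=\alpha_0Jw+\alpha_1J\Rz_1[w]$ in $D$, with $|\alpha_l|\lesssim\varepsilon|x|^{-\mu}$. Put $A^l=\alpha_lJ$. Since $q\mu<m$, we have $[A]_{q,q;D}\lesssim\varepsilon=m/p$. Finally, $|w|^p$ is comparable to $|x|^{-m}$ in $D$, with constants depending on $p$. So $w\notin L^p_{loc}(D)$. \qed

\subsection{The exponent \texorpdfstring{$2$}{2}: Proof of Theorem \ref{th:sharp} (ii)}
\paragraph*{The singular set.}
Let $\kappa=q\mu\in(\mu,m]$. Choose a probability measure $\sigma$ with compact support $E\ni0$ such that $\sigma(B_\rho(y))\approx\rho^{m-\kappa}$ for $y\in E$ and $\rho\le1$. If $\kappa=m$, take the Dirac mass. Otherwise take the natural measure on a product of $m$ self-similar Cantor sets of dimension $1-\kappa/m$. Put
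\[
 d(x)=\operatorname{dist}(x,E),\qquad S_k=\{2^{-k-1}<d\le2^{-k}\},\quad k\ge1 .
\]
For all balls $B_\rho$ and all $\tau\le1$, respectively for $\tau<R/2\le1$,
\begin{equation}\label{eq:vol}
 |\{d\le\tau\}\cap B_\rho|\lesssim\tau^\kappa\rho^{m-\kappa},\qquad
 |\{d\le\tau\}\cap B_R(0)|\gtrsim\tau^\kappa R^{m-\kappa}.
\end{equation}
The first bound is trivial for $\rho\le\tau$. For $\rho>\tau$ it follows by integrating $\sigma(B_{2\tau}(x))$ over $x\in B_\rho$. The second follows by integrating $\sigma(B_\tau(x))$ over $B_R(0)$. In particular $|E|=0$.

A dyadic decomposition shows that
\begin{equation}\label{eq:int}
 \int(\tau+|x-y|)^{-a}\,d\sigma(y)\lesssim(\tau+d(x))^{m-\kappa-a}\quad\text{for }a>m-\kappa .
\end{equation}
Let $P_j(x)=2^{jm}\int(1+2^j|x-y|)^{-m-1}d\sigma(y)$ and $\delta=\min\{1,\kappa-\mu\}$. By \eqref{eq:int}, $P_j\lesssim2^{-j}(2^{-j}+d)^{-\kappa-1}$. Hence
\begin{equation}\label{eq:P}
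 P_j\lesssim2^{k\kappa}2^{-\delta|j-k|},\qquad2^{-j\mu}P_j\lesssim2^{k(\kappa-\mu)}2^{-\delta|j-k|}\qquad\text{on }S_k .
\end{equation}
Also $\|P_j\|_1\lesssim1$ and $\|P_j\|_\infty\lesssim2^{j\kappa}$, so $\|2^{-j\mu}P_j\|_{q'}\lesssim1$. When summing \eqref{eq:P} against negative powers of $j$, we use $k/j\le1+|j-k|$.

Fix a Schwartz function $\varphi\ge0$ with $\supp\hat\varphi\subset B_1$ and $\varphi\ge1$ on $B_2$. Put $g_j=2^{jm}\varphi(2^j\cdot)*\sigma$. Then $0\le g_j\lesssim P_j$, and $g_k\gtrsim2^{k\kappa}$ on $S_k$. Our solution will be $w=(u,z)$, where $u$ and $z$ have the following sizes on $S_k$:
\[
 U_k=k^{-1}2^{k(\kappa-\mu)},\qquad Z_k=k^{-1/2}U_k .
\]

\paragraph*{The large component.}
Let $F_0=\sum_{j\ge1}j^{-2}g_j\in L^1$ and $u=K*F_0$. By Lemma~\ref{la:param}, $\Dm u=F_0-\Gamma*F_0$, and the last term is bounded. Since $I_\mu\varphi\lesssim(1+|x|)^{\mu-m}$, \eqref{eq:int} gives $I_\mu g_j\lesssim(2^{-j}+d)^{\mu-\kappa}$. So on $S_k$,
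\[
 I_\mu F_0\lesssim\sum_{j\le k}j^{-2}2^{j(\kappa-\mu)}+2^{k(\kappa-\mu)}\sum_{j>k}j^{-2}\lesssim U_k .
\]
With Lemma~\ref{la:TK} and \eqref{eq:P} we conclude that
\begin{equation}\label{eq:u}
 u+|\Rz_1[u]|\lesssim U_k,\qquad\big|\Dm u\big|\lesssim k^{-1}2^{k\mu}U_k\qquad\text{on }S_k .
\end{equation}
Now let $k\ge3$ and $d(x)\le2^{-k}$. For $j\ge k$, the integral of $g_j$ over $B_{2^{2-k}}(x)$ is $\gtrsim\sigma(B_{2^{1-k}}(x))\gtrsim2^{-k(m-\kappa)}$. On that ball $K(x-\cdot)\gtrsim2^{k(m-\mu)}$. Summing over $j\ge k$ gives
\begin{equation}\label{eq:ulow}
 u\gtrsim U_k\quad\text{on }\{d\le2^{-k}\},\quad k\ge3 .
\end{equation}

\paragraph*{The oscillating components.}
Let $n\in\mathbb N$ and $\Lambda\ge2$ be parameters. Denote by $\mathbf e_j$ the standard basis of $\mathbb C^n\cong\R^{2n}$, with the index read modulo $n$. Put
\[
 z(x)=\sum_{j\ge1}j^{-3/2}\,2^{-j\mu}\,e^{i\Lambda2^jx_1}g_j(x)\,\mathbf e_j .
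\]
The series converges in $L^{q'}$. By \eqref{eq:P}, $|z|\lesssim Z_k$ on $S_k$. There the $\mathbf e_k$-component of $z$ has modulus at least
\[
 \Big(c-C\sum_{|j-k|\ge n}(1+|j-k|)^{3/2}2^{-\delta|j-k|}\Big)Z_k ,
\]
where $c,C>0$ do not depend on $k$, $n$ or $\Lambda$. We fix $n$ so large that $|z|\approx Z_k$ on $S_k$.

Let $\Psi(x)=e^{i\Lambda x_1}\varphi(x)$. Then $e^{i\Lambda2^jx_1}g_j$ is the convolution of $2^{jm}\Psi(2^j\cdot)$ with the measure $e^{i\Lambda2^jy_1}d\sigma(y)$. The function $\hat\Psi$ is supported in the unit ball about $(\Lambda,0,\dots,0)$. On that ball $i\xi_1/|\xi|-i$ and each of its derivatives are $O(\Lambda^{-1})$. Hence
\[
 |\Rz_1[\Psi]-i\Psi|\lesssim\Lambda^{-1}(1+|x|)^{-m-1}.
\]
By \eqref{eq:P}, $|\Rz_1[z]-iz|\lesssim\Lambda^{-1}Z_k$ on $S_k$. We fix $\Lambda$ so large that this is at most $|z|/2$. Since $\Dm\Psi$ is a Schwartz function, the $j$-th term of $\Dm z$ is $O(j^{-3/2}P_j)$, and that series converges in $L^1$. In summary,
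\begin{equation}\label{eq:z}
 |z|\approx Z_k,\qquad|\Rz_1[z]-iz|\le\tfrac12|z|,\qquad\big|\Dm z\big|\lesssim2^{k\mu}Z_k\qquad\text{on }S_k .
\end{equation}

\paragraph*{The potential.}
Let $N=2n+1$ and $w=(u,z)$. The distribution $F=\Dm w$ is a function in $L^1+L^\infty$, so it suffices to solve the equation almost everywhere. On $S_k$, $k\ge3$, the estimates \eqref{eq:u}--\eqref{eq:z} give
\[
 |w|\approx U_k,\qquad|\Rz_1[w]|\lesssim U_k,\qquad|F|\lesssim2^{k\mu}Z_k,\qquad|F\cdot w|\lesssim2^{k\mu}Z_k^2 .
\]
The unit vector $\nu=(0,iz/|z|)\in\R^N$ satisfies $\nu\cdot w=0$ and $\nu\cdot\Rz_1[w]\ge|z|/2$. Write $a\wedge b=ab^T-ba^T$, and define
\[
 A^1=\frac{F\cdot w}{|w|^2\,(\nu\cdot\Rz_1[w])}\;w\wedge\nu,\qquad
 \tilde F=F-A^1\Rz_1[w],\qquad A^0=\frac{\tilde F\wedge w}{|w|^2}.
\]
Then $\tilde F\cdot w=0$, and hence $A^0w=\tilde F$. So $F=A^0w+A^1\Rz_1[w]$ almost everywhere in $B_{1/8}$. Moreover,
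\begin{equation}\label{eq:A}
 |A|\lesssim2^{k\mu}Z_k/U_k=k^{-1/2}2^{k\mu}\quad\text{on }S_k,\quad k\ge3 .
\end{equation}

\paragraph*{The norms.}
Suppose that a function $g$ vanishes outside $B_\rho\cap\{d\le\frac12\}$ and satisfies $|g|\le c_k2^{k\kappa/a}$ on $S_k$. By \eqref{eq:vol}, $g^*(C\rho^{m-\kappa}2^{-k\kappa})\le\sum_{1\le j<k}c_j2^{j\kappa/a}$. Young's inequality for sequences gives
\begin{equation}\label{eq:lor}
 \|g\|_{(a,t)}\lesssim\rho^{(m-\kappa)/a}\,\|(c_k)\|_{\ell^t}\quad\text{for }1<a,t<\infty .
\end{equation}
Apply this to $\chi_{B_\rho}A$ with $a=q$ and $B_\rho\subset B_R(0)$, where $R\le2^{-k_0}\le\frac18$. Since $(m-\kappa)/q=m/q-\mu$, \eqref{eq:A} yields
\[
 [A]_{q,r;B_R(0)}\lesssim\Big(\sum_{k\ge k_0}k^{-r/2}\Big)^{1/r}.
\]
For $r>2$ this tends to zero as $k_0\to\infty$.

Next, $\kappa-\mu=\kappa/q'$. So \eqref{eq:lor} with $a=q'$ and $c_k\approx1/k$ shows that $\chi_{\{d\le1/2\}}w\in L^{q',t}$ for every $t>1$. On $\{d>\frac12\}$ the function $w$ is bounded. It is $O(|x|^{-m-1})$ at infinity, because $P_j\le2^{-j}d^{-m-1}$ and $K$ has compact support. Thus $w\in L^{q',t}(\R^m)$ for every $t>1$. Finally, by \eqref{eq:vol} and \eqref{eq:ulow}, for large $k$,
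\[
 \int_{B_R(0)}|w|^p\ge c_{p,R}\;2^{-k\kappa}\big(k^{-1}2^{k\kappa/q'}\big)^p .
\]
For $p>q'$ the right-hand side is unbounded as $k\to\infty$. \qed

\appendix
\section{Quasi-local operators and the truncated Riesz kernel}\label{s:kernel}
By interpolation, a quasi-local operator $T$ and its adjoint are bounded on $L^{a,t}$ for $1<a,t<\infty$. Inequality \eqref{eq:ql} extends to $g\in L^{a,t}$ by splitting $g$ at height $1$. Taking $0\le\eta\le1$ with $\eta g=0$ and $\eta=1$ near a given point outside $\supp g$, we obtain
\begin{equation}\label{eq:off}
 |T[g](x)|\le C_T\int\frac{|g(y)|}{|x-y|^m}\,dy\quad\text{for a.e. }x\notin\supp g .
\end{equation}

Let $c_\mu|x|^{\mu-m}$, with $c_\mu>0$, be the kernel of $I_\mu$. Fix a radial $\zeta\in C_0^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}$. Put
\[
 K(x)=c_\mu\,\zeta(x)|x|^{\mu-m},\qquad K_k(x)=c_\mu\big(\zeta(2^kx)-\zeta(2^{k+1}x)\big)|x|^{\mu-m},\quad k\in\Z .
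\]
Then $K=\sum_{k\ge0}K_k$ and $K_k=2^{k(m-\mu)}K_0(2^k\cdot)$, where $0\le K_0\in C_0^\infty(B_1)$. Hence, for $1\le a\le\infty$,
\begin{equation}\label{eq:Kk}
 \supp K_k\subset B_{2^{-k}}(0),\qquad\|K_k\|_{a'}\lesssim2^{k(\frac ma-\mu)},\qquad|\nabla K_k|\lesssim2^{k(m-\mu+1)}.
\end{equation}

\begin{lemma}\label{la:param}
There is an even function $\Gamma$, belonging to $L^t$ for all $t\in(1,\infty]$, such that $\Dm(K*\varphi)=\varphi-\Gamma*\varphi$ for $\varphi\in C_0^\infty$. By duality, this identity holds in the sense of distributions for $\varphi\in L^1$.
\end{lemma}

\begin{proof}
The function $\Gamma_0=\Dm K_0$ is $O((1+|x|)^{-m-\mu})$. So the series
\[
 \Gamma=\sum_{k<0}\Dm K_k=\sum_{k<0}2^{km}\Gamma_0(2^k\cdot)
\]
converges in $L^t$ for $t>1$. From $\hat K_k(\xi)=2^{-k\mu}\hat K_0(2^{-k}\xi)$ we get $\sum_{k\in\Z}|\hat K_k|\lesssim|\xi|^{-\mu}$, which is locally integrable. Since $\sum_{k\in\Z}K_k$ is the kernel of $I_\mu$, it follows that $\sum_{k\in\Z}\hat K_k=|\xi|^{-\mu}$. This means $|\xi|^\mu\hat K+\hat\Gamma=1$.
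\end{proof}

\begin{lemma}\label{la:TK}
If $T$ is quasi-local and commutes with translations, then $|T[K*F]|\lesssim I_\mu|F|$ for all $F\in L^1$.
\end{lemma}

\begin{proof}
The operator $T$ is a Fourier multiplier with bounded symbol, so $|T[K_k]|\lesssim\|\hat K_k\|_1\lesssim2^{k(m-\mu)}$. For $|x|>2^{1-k}$, \eqref{eq:off} gives $|T[K_k](x)|\lesssim2^{-k\mu}|x|^{-m}$. Hence $\sum_k|T[K_k](x)|\lesssim|x|^{\mu-m}$. The series $\sum_{k\ge0}K_k*F$ converges in $L^t$ for $t>1$ close to $1$. Therefore $T[K*F]=\sum_{k\ge0}T[K_k]*F$, and the claim follows.
\end{proof}

\section{Carleson embedding and two consequences}\label{s:carleson}
The first lemma is a version of Carleson's embedding theorem, with its usual proof.

\begin{lemma}\label{la:carleson}
Let $a,\beta>0$. For measurable $g,\omega\ge0$,
\[
 \sum_{k\in\Z}2^{-k\beta}\int\Big(\fint_{B_{2^{-k}}(x)}g\Big)^a\omega(x)\,dx\le C_{m,a,\beta}\int(Mg)^a\,M_\beta\omega .
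\]
\end{lemma}

\begin{proof}
By monotone convergence we may restrict the sum to $k\ge-n$, provided the constant does not depend on $n$. Let $Q$ range over dyadic cubes of side $\ell(Q)\le2^n$, and write $\omega(Q)=\int_Q\omega$. For $x\in Q$ we have $\fint_{B_{\ell(Q)}(x)}g\lesssim\inf_QMg$. With $O_\lambda=\{(Mg)^a>\lambda\}$, the sum is therefore bounded by a constant times
\[
 \sum_Q\ell(Q)^\beta\omega(Q)\inf_Q(Mg)^a\le\int_0^\infty\sum_{Q\subset O_\lambda}\ell(Q)^\beta\omega(Q)\,d\lambda .
\]
For each maximal cube $Q_0\subset O_\lambda$,
\[
 \sum_{Q\subset Q_0}\ell(Q)^\beta\omega(Q)=\frac{\ell(Q_0)^\beta\omega(Q_0)}{1-2^{-\beta}}\lesssim\int_{Q_0}M_\beta\omega .
\]
The maximal cubes are disjoint. Summing over them and integrating in $\lambda$ gives the claim.
\end{proof}

\begin{lemma}\label{la:trace}
Let $(q,r)$ be admissible and let $1<s<q$ in \eqref{eq:W}. Then
\[
 \big\||A|\,\W[U]\big\|_{(q,r)}\lesssim[A]\,\|U\|_{(q,r)} .
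\]
\end{lemma}

\begin{proof}
If $r=q$, apply Lemma~\ref{la:carleson} with $\beta=q\mu$, $a=q/s$, $g=|U|^s$ and $\omega=|A|^q$. The claim follows because $M_{q\mu}\omega\lesssim[A]^q$ and $M$ is bounded on $L^{q/s}$.

If $q=m/\mu$, then $[A]=\|A\|_{(q,r)}$, so it suffices to show $\W[U]\lesssim\|U\|_{(q,r)}$ pointwise. The numbers $u_j=2^{-j\mu}U^*(2^{-jm})$ satisfy $\sum_ju_j^r\lesssim\|U\|_{(q,r)}^r$. Moreover,
\[
 2^{-k\mu s}\fint_{B_{2^{2-k}}(x)}|U|^s\lesssim2^{k(m-\mu s)}\int_0^{2^{-km}}(U^*)^s\lesssim\sum_{j>k}2^{-(j-k)(m-\mu s)}u_j^s .
\]
Fix $0<\delta<(m-\mu s)/s$. The last sum is $\lesssim\sup_{j>k}(2^{-\delta(j-k)}u_j)^s$. Hence
\[
 \W[U](x)^r\lesssim\sum_k\sum_{j>k}2^{-\delta r(j-k)}u_j^r\lesssim\|U\|_{(q,r)}^r .\qedhere
\]
\end{proof}

The last lemma is the dual form of the Fefferman--Phong inequality \cite{Fef83,CF90}; compare also \cite{MW74}. We include a proof because we need the dependence on $p$.

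\begin{lemma}\label{la:FP}
Let $(q,r)$ be admissible and $\bar p>q'$. There is $C=C(\bar p)$ such that
\[
 \big\|I_\mu(|A||v|)\big\|_p\le C\,p\,[A]\,\|v\|_p\quad\text{for all }p\in[\bar p,\infty).
\]
\end{lemma}

\begin{proof}
Choose $1<t<q$ with $t'<\bar p$. On every ball $(\fint_{B_\rho}|A|^t)^{1/t}\lesssim\rho^{-\mu}[A]$. By H\"older's inequality,
\[
 M_\mu(|A||v|)\lesssim[A]\,\big(M|v|^{t'}\big)^{1/t'}.
\]
The right-hand side has $L^p$-norm $\lesssim[A]\|v\|_p$, uniformly for $p\ge\bar p$. For $g\ge0$ we have $I_\mu g(x)\lesssim\sum_{k\in\Z}2^{-k\mu}\fint_{B_{2^{-k}}(x)}g$. Lemma~\ref{la:carleson} with $a=1$ and $\beta=\mu$ now gives
\[
 \int g\,I_\mu(|A||v|)=\int|A||v|\,I_\mu g\lesssim\|Mg\|_{p'}\,\big\|M_\mu(|A||v|)\big\|_p\lesssim p\,\|g\|_{p'}\,[A]\,\|v\|_p .\qedhere
\]
\end{proof}

\begin{thebibliography}{Schl26}
\bibitem[AH96]{AH96} D.~R. Adams and L.~I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.
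\bibitem[Bay26]{Bay26} C.~Bayer. Regularity and Rivi\`ere's $GL(m)$-gauge construction for elliptic systems with antisymmetric potentials in arbitrary dimensions. arXiv:2609.00826, 2026.
\bibitem[CF90]{CF90} F.~Chiarenza and M.~Frasca. A remark on a paper by C.~Fefferman. \emph{Proc. Amer. Math. Soc.}, 108:407--409, 1990.
\bibitem[DR11]{DR11} F.~Da Lio and T.~Rivi\`ere. Sub-criticality of non-local Schr\"odinger systems with antisymmetric potentials and applications to half-harmonic maps. \emph{Adv. Math.}, 227:1300--1348, 2011.
\bibitem[Fef83]{Fef83} C.~Fefferman. The uncertainty principle. \emph{Bull. Amer. Math. Soc.}, 9:129--206, 1983.
\bibitem[Gra14]{Gra14} L.~Grafakos. \emph{Classical Fourier Analysis}. Springer, third edition, 2014.
\bibitem[GX24]{GX24} C.-Y. Guo and C.-L. Xiang. Conservation law of harmonic mappings in supercritical dimensions. \emph{C. R. Math. Acad. Sci. Paris}, 362, 2024.
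\bibitem[Kel10]{Kel10} L.~G.~A. Keller. $L^\infty$ estimates and integrability by compensation in Besov--Morrey spaces and applications. arXiv:1001.0378, 2010.
\bibitem[KK18]{KK18} M.~V. Korobkov and J.~Kristensen. The trace theorem, the Luzin $N$- and Morse--Sard properties for the sharp case of Sobolev--Lorentz mappings. \emph{J. Geom. Anal.}, 28:2834--2856, 2018.
\bibitem[MS26]{MS26} D.~Martino and A.~Schikorra. Non-regularizing properties of $n$-Laplace systems with antisymmetric potentials in critical Lebesgue spaces. arXiv:2608.23105, 2026.
\bibitem[MW74]{MW74} B.~Muckenhoupt and R.~Wheeden. Weighted norm inequalities for fractional integrals. \emph{Trans. Amer. Math. Soc.}, 192:261--274, 1974.
\bibitem[Riv07]{Riv07} T.~Rivi\`ere. Conservation laws for conformally invariant variational problems. \emph{Invent. Math.}, 168:1--22, 2007.
\bibitem[RS08]{RS08} T.~Rivi\`ere and M.~Struwe. Partial regularity for harmonic maps and related problems. \emph{Comm. Pure Appl. Math.}, 61:451--463, 2008.
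\bibitem[Sch15]{Sch15} A.~Schikorra. $\varepsilon$-regularity for systems involving non-local, antisymmetric operators. \emph{Calc. Var. Partial Differential Equations}, 54:3531--3570, 2015. arXiv:1205.2852.
\bibitem[Schl26]{Schl26} D.~Schlagenhauf. A discontinuous solution of the critical $n$-Laplace system with antisymmetric potential. arXiv:2608.24393, 2026.
\bibitem[Sha14]{Sha14} B.~Sharp. Higher integrability for solutions to a system of critical elliptic PDE. \emph{Methods Appl. Anal.}, 21:221--240, 2014. arXiv:1112.1127.
\bibitem[ST13]{ST13} B.~Sharp and P.~Topping. Decay estimates for Rivi\`ere's equation, with applications to regularity and compactness. \emph{Trans. Amer. Math. Soc.}, 365:2317--2339, 2013.
\bibitem[Tao01]{Tao01} T.~Tao. Global regularity of wave maps I. Small critical Sobolev norm in high dimension. \emph{Int. Math. Res. Not.}, no.~6:299--328, 2001.
\bibitem[vBE65]{vBE65} B.~von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36:299--303, 1965.
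\end{thebibliography}

\end{document}
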